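\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\md}{mod}
\def\lotimes{\otimes^\mathrm{L}}
\def\rD{\mathrm{D}}
\def\A{\mathscr{A}}
\def\C{\mathscr{C}}
\def\M{\mathscr{M}}
\def\P{\mathscr{P}}
\def\sS{\mathscr{S}}
\def\T{\mathscr{T}}
\def\Z{\mathbb{Z}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Truncation of dg categories and clearing denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hanihara's theorem that, for a dg category $\C$ with shifts, the functor $\C^{\leq0}\to\C$ is a localization with kernel compactly generated by $H^0\C$. It rests on one observation: a finite set of morphisms of $\C$ is moved into $\C^{\leq0}$ by composing with any morphism of sufficiently negative degree. The same observation yields Hanihara's criterion for connective resolutions.
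\end{abstract}

\maketitle

\section{Introduction}
Auslander's theory of coherent functors \cite{Au} recovers an abelian category from its underlying additive category, as a Serre quotient of the category of finitely presented functors. For a dg category, the role of the underlying additive category is played by the truncation, which discards the morphisms of positive degree. Hanihara \cite{Ha} showed that in the presence of shifts a localization brings these morphisms back, and made this theorem the basis of the theory of connective resolutions. The goal of this note is to prove it by a short computation with elements.

\subsection{Truncation of dg categories}
The {\it truncation} $\C^{\leq0}$ of a dg category $\C$ is the dg subcategory on the same objects with morphism complexes
\[ \C(X,Y)^{\leq0}=\left(\cdots\to\C(X,Y)^{-2}\to\C(X,Y)^{-1}\to Z^0\C(X,Y)\to0\to\cdots\right). \]
We say that $\C$ {\it has shifts} if the representable modules are closed under $[\pm1]$ up to isomorphism in $\rD(\C)$. This holds when $\C$ is pretriangulated. A dg functor is a {\it localization} if induction along it identifies the target derived category with a Verdier quotient of the source by a localizing subcategory. Equivalently, restriction along it is fully faithful. The following is the fundamental theorem of \cite[1.3, 3.1]{Ha}.

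\begin{Thm}[=\,\ref{loc}]\label{intro-loc}
Suppose that $\C$ has shifts.
\begin{enumerate}
\item The inclusion $\C^{\leq0}\to\C$ is a localization.
\item The modules $H^0\C(-,X)$ for $X\in\C$ are compact in $\rD(\C^{\leq0})$, and they generate the kernel of $\rD(\C^{\leq0})\to\rD(\C)$ as a localizing subcategory.
\end{enumerate}
Consequently, the sequence $\thick H^0\C\to\per\C^{\leq0}\to\per\C$ is exact.
\end{Thm}

Let us describe the proof. The identification of $X[-1]$ with a shift of $X$ is a closed morphism $s_X\colon X[-1]\to X$ of degree $-1$. It belongs to $\C^{\leq0}$, and its cone there is $H^0\C(-,X)$. Suppose that all the $s_X$ act invertibly on the cohomology of a $\C^{\leq0}$-module $M$. Then they also act invertibly on the cohomology of the cone of $M\to M\lotimes_{\C^{\leq0}}\C$. But an element of this cone involves only finitely many morphisms of $\C$, so a long enough product of the $s_X$ annihilates it. Hence the cone is acyclic. Both parts of the theorem follow formally.

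We next compare this with earlier work. The proof in \cite[Section 3.1]{Ha} shows that induction kills all uniformly bounded below modules, by reducing first to the heart of the standard $t$-structure and then to a perfect module. It applies this on both sides, computes the bimodule dual of $H^0\C$, and constructs a semi-orthogonal decomposition. We retain from it the triangle in Lemma \ref{cone}, which is that of \cite[3.3]{Ha}, and the use of the cone above. For pretriangulated $\C$, the quotient description of the small category goes back to Chen \cite[Section 3]{Ch1}. See also \cite[2.3]{Ch2}, where it is obtained for dg categories with homotopy kernels by an induction on roofs.

The closest idea is the inversion of $\tau$, due to Pstr\k{a}gowski \cite{Ps} for synthetic spectra and developed for stable $\infty$-categories by Patchkoria and Pstr\k{a}gowski \cite{PP}. Our $s_X$ is their $\tau$ on a representable module, and Proposition \ref{unit} is the dg counterpart of the identification of $\tau$-invertible synthetic spectra with spectra. Carried over to dg categories, their method gives the shortest other proof that we know. One writes $\C(-,X)$ as a homotopy colimit of shifts of representable $\C^{\leq0}$-modules and computes its induction. One then filters the cone of the unit by shifts of $H^0\C$, and extends both computations from representable modules to all modules by d\'evissage.

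The argument below treats an arbitrary module directly. It needs no homotopy colimit, filtration, d\'evissage or bimodule duality. The device that replaces them is the classical one of clearing denominators in an Ore localization; see \cite{BCL} for derived Ore localization of dg algebras.

\subsection{Connective resolutions}
Clearing denominators does not require shifts. In Section \ref{resolutions} we use it to reprove the second localization theorem of \cite[1.6]{Ha}, which concerns subcategories of finite resolution dimension. For cluster tilting subcategories, this was obtained independently by Tomonaga \cite{To} through a fundamental domain. The proof of Theorem \ref{intro-loc} does not depend on that section.

\section{Preliminaries}\label{prelim}
\subsection{Conventions on dg modules}
Dg categories are small and linear over an arbitrary commutative ring $k$, and modules are right modules. Given a dg category $\C$, we put $\A=\C^{\leq0}$ and write
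\[ F=-\lotimes_\A\C\colon\rD(\A)\to\rD(\C),\qquad G\colon\rD(\C)\to\rD(\A) \]
for induction and restriction. We use the following basic facts, for which we refer to \cite{Ke}.

The functor $F$ is left adjoint to $G$, with unit $\eta$ and counit $\varepsilon$. The functor $G$ detects isomorphisms. We have $\Hom_{\rD(\A)}(\A(-,X),M[i])=H^iM(X)$. The compact objects of $\rD(\A)$ form the thick subcategory $\per\A$ generated by the representable modules.

Every dg $\A$-module is quasi-isomorphic to a semi-free one. If $M$ is semi-free, then $FM=M\otimes_\A\C$ and $\eta_M(m)=m\otimes1$. Forgetting differentials, $M$ is a direct sum of shifts of representable modules, and $\eta_M$ is the corresponding sum of inclusions $\A(-,Y)\subset\C(-,Y)$. So there is an exact sequence of dg $\A$-modules
\begin{equation}\label{K}
0\to M\xrightarrow{\eta_M}M\otimes_\A\C\to K_M\to0.
\end{equation}

\subsection{Compact generators}
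For a set $\sS$ of objects in a triangulated category $\T$ with coproducts, let $\Loc\sS$ be the localizing subcategory it generates. Let $\sS^\perp$ be the triangulated subcategory of objects $M$ such that $\Hom_\T(S,M[i])=0$ for all $S\in\sS$ and $i\in\Z$.

We call a sequence $\T'\to\T\to\T''$ {\it exact} if $\T'$ is the kernel of the second functor, the induced functor $\T/\T'\to\T''$ is fully faithful, and each object of $\T''$ is a direct summand of an object in its image.

We need two standard results. The first says that the two usual meanings of ``generate'' agree, and the second passes from large categories to small ones.

\begin{Thm}\label{Nee}
Let $\sS$ be a set of compact objects of $\T$.
\begin{enumerate}
\item {\rm(\cite[2.2.1]{SS})} If $\sS^\perp=0$, then $\T=\Loc\sS$.
\item {\rm(\cite[2.1]{Ne})} If $\T$ is compactly generated, then $\thick\sS\to\T^c\to(\T/\Loc\sS)^c$ is exact, where $(-)^c$ denotes the subcategory of compact objects.
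\end{enumerate}
\end{Thm}

\section{Truncation of dg categories}
\subsection{Truncation is a localization}
Let $\C$ be a dg category with shifts, and put $\sS=\{H^0\C(-,X)\mid X\in\C\}\subset\rD(\A)$. We prove the main theorem in the following form.

\begin{Thm}\label{loc}
\begin{enumerate}
\item The functor $G$ is fully faithful.
\item The objects of $\sS$ are compact, and $\Ker F=\Loc\sS$.
\end{enumerate}
Consequently, the sequence $\thick\sS\to\per\A\to\per\C$ is exact.
\end{Thm}

For each $X\in\C$, choose an object $X'$ and an isomorphism $\C(-,X')[1]\to\C(-,X)$ in $\rD(\C)$. By the Yoneda lemma, it is given by composition with a cocycle $s_X\in\C(X',X)$ of degree $-1$. Having negative degree, $s_X$ lies in $\A$.

\begin{Lem}\label{cone}
The objects of $\sS$ are compact, $F(\sS)=0$, and $G$ takes values in $\sS^\perp$. If $M\in\sS^\perp$, then right multiplication by $s_X$ is a bijection $H^iM(X)\to H^{i-1}M(X')$ for all $X$ and $i$.
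\end{Lem}
\begin{proof}
Composition with $s_X$ is a map $\A(-,X')[1]\to\A(-,X)$. It is bijective on cohomology in negative degrees, and its source vanishes in degrees $\geq0$. So there is a triangle
\[ \A(-,X')[1]\xrightarrow{s_X}\A(-,X)\longrightarrow H^0\C(-,X) \]
in $\rD(\A)$, and the third term is compact. The functor $F$ takes the first map to the chosen isomorphism, so it kills the third term. By adjunction, $G$ takes values in $\sS^\perp$. Applying $\Hom_{\rD(\A)}(-,M[i])$ to the triangle gives the last assertion.
\end{proof}

The next observation holds for every dg category $\C$, with or without shifts.

\begin{Lem}[Clearing denominators]\label{clear}
Let $M$ be a semi-free $\A$-module and $z\in K_M(X)$. There is $n\geq1$ such that $zg=0$ for all homogeneous $g\in\A(W,X)$ of degree $\leq-n$.
\end{Lem}
\begin{proof}
Represent $z$ by a finite sum $\sum_a m_a\otimes f_a$ with $f_a\in\C(X,Y_a)$ homogeneous, and take $n\geq1$ larger than every $\deg f_a$. Then $f_ag$ has negative degree, so it lies in $\A$. Hence $m_a\otimes f_ag=m_a(f_ag)\otimes1$ lies in the image of $\eta_M$.
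\end{proof}

\begin{Prop}\label{unit}
If $M\in\sS^\perp$, then $\eta_M\colon M\to GFM$ is an isomorphism.
\end{Prop}
\begin{proof}
We may assume that $M$ is semi-free. The first two terms of \eqref{K} lie in $\sS^\perp$, hence so does $K_M$. Let $z\in K_M(X)$ be a cocycle and take $n$ as in Lemma \ref{clear}. The product $g=s_Xs_{X'}s_{X''}\cdots$ of $n$ factors has degree $-n$, so $zg=0$. By Lemma \ref{cone}, multiplication by $g$ is injective on cohomology. Thus $z$ is a coboundary, and $K_M$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
(1) For $N\in\rD(\C)$ we have $GN\in\sS^\perp$, so $\eta_{GN}$ is invertible by Proposition \ref{unit}. Since $G\varepsilon_N\circ\eta_{GN}=1$ and $G$ detects isomorphisms, $\varepsilon_N$ is invertible. Hence $G$ is fully faithful.

(2) By Lemma \ref{cone}, $\sS$ is a set of compact objects lying in the localizing subcategory $\Ker F$. If $M\in\Ker F\cap\sS^\perp$, then $M\simeq GFM=0$ by Proposition \ref{unit}. So $\Ker F=\Loc\sS$ by Theorem \ref{Nee}(1).

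Thus $F$ induces an equivalence $\rD(\A)/\Loc\sS\simeq\rD(\C)$, and Theorem \ref{Nee}(2) gives the exact sequence.
\end{proof}

\subsection{Direct summands}
In \cite[3.1]{Ha}, the exact sequence is also written as an equivalence $\per\A/\thick\sS\simeq\per\C$. We show that this holds literally for pretriangulated $\C$, and that in general it has to be read up to direct summands.

\begin{Prop}
If $\C$ is pretriangulated, then $\per\A/\thick\sS\to\per\C$ is an equivalence.
\end{Prop}
\begin{proof}
Only essential surjectivity remains. Each object of $\per\C$ is the image of an idempotent $e\in H^0\C(X,X)$ on some $\C(-,X)$. Since $H^0\A=H^0\C$, this $e$ is also an idempotent on $\A(-,X)$. It splits in $\rD(\A)$, as idempotents do in every triangulated category with coproducts \cite[3.2]{BN}. Its image is a perfect module which $F$ takes to the given object.
\end{proof}

\begin{Ex}
Let $k$ be a field, $R=k[x]$, and $T=(R\xrightarrow{x^2}R)$ the free resolution of $R/(x^2)$. Let $\C$ be the full dg category of complexes of $R$-modules on the objects $T[i]$ for $i\in\Z$. Then $\C$ has shifts and $\per\C\simeq\thick_{\rD(R)}T$. This category contains $k=R/(x)$, because the cone of $x\colon T\to T$ is $k\oplus k[1]$.

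The summands of finite sums of representable modules form a silting subcategory of $\per\A$. By \cite[2.8]{IY}, every object of $\per\A$ is therefore a finite iterated extension of shifts of such summands. The functor $F$ takes these summands to complexes whose cohomology is projective, hence free, over $R/(x^2)$. So every object of $F(\per\A)$ has even Euler characteristic over $k$, and the module $k$ is not among them.
\end{Ex}

\section{Connective resolutions}\label{resolutions}
In this section the notation of Section \ref{prelim} refers to a dg category $\M$ which need not have shifts. Thus $\A=\M^{\leq0}$ and $F=-\lotimes_\A\M$. We first record what Lemma \ref{clear} gives in this generality.

\begin{Prop}\label{general}
Let $\sS\subset\per\A$ be a set such that $F(\sS)=0$ and $H^i\M(-,X)\in\thick\sS$ for all $X\in\M$ and $i\leq0$. Then $\A\to\M$ is a localization, $\Ker F=\Loc\sS$, and $\thick\sS\to\per\A\to\per\M$ is exact.
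\end{Prop}
\begin{proof}
By adjunction, $G$ takes values in $\sS^\perp$. As in the proof of Theorem \ref{loc}, it then suffices to show that $K_M$ is acyclic for semi-free $M\in\sS^\perp$. Again $K_M\in\sS^\perp$. A cocycle $z\in K_M(X)$ of degree $j$ defines a map $\A(-,X)\to K_M[j]$. By Lemma \ref{clear}, it factors through $\A(-,X)/\A(-,X)^{\leq-n}$ for some $n$. This quotient is an iterated extension of the $H^i\M(-,X)[-i]$ with $-n<i\leq0$, so it lies in $\thick\sS$. Hence the map vanishes in $\rD(\A)$, that is, $z$ is a coboundary.
\end{proof}

Now let $\M$ be a full dg subcategory of a pretriangulated dg category $\C$, with $H^0\M$ closed under finite direct sums. An object $W\in H^0\C$ has a {\it resolution of length $0$} if it is isomorphic to an object of $H^0\M$. It has one {\it of length $l\geq1$} if there is a triangle $U\to V\to W$ in which $V\to W$ is a right $H^0\M$-approximation and $U$ has a resolution of length $l-1$.

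Let $\P\subset\rD(\A)$ be the class of representable modules, and let $\md H^0\M$ be the category of finitely presented $H^0\M$-modules. We write $\ast$ for the extension product of classes of objects.

\begin{Thm}[{\cite[1.6]{Ha}}]\label{conn}
Suppose that every object of $H^0\C$ has a resolution of length at most $n$.
\begin{enumerate}
\item We have $\md H^0\M\subset\P\ast\P[1]\ast\cdots\ast\P[n+2]$, and $\M^{\leq0}\to\C$ is a localization. Thus, in the terminology of \cite{Ha}, $\M$ gives a connective resolution of global dimension at most $n+2$.
\item The sequence $\thick(\md H^0\M)\to\per\M^{\leq0}\to\per\C$ is exact.
\end{enumerate}
\end{Thm}
\begin{proof}
We check the hypotheses of Proposition \ref{general} for $\sS=\md H^0\M$, using truncated resolutions as in \cite[5.12, 5.18]{Ha}. For $Y\in\C$, put $h_Y=\C(-,Y)|_\M$. Call a morphism $L\to GN$ {\it good} if its adjoint $FL\to N$ is invertible.

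Let $f\colon V\to W$ be a closed morphism of degree $0$ in $\C$, with cocone $U$. Let $Z_f$ be the cokernel of $H^0h_V\to H^0h_W$, and let $E$ be the cocone of $h_V^{\leq0}\to h_W^{\leq0}$. The inclusions of the truncations give a morphism of triangles
\begin{equation}\label{map}
(E\to h_V^{\leq0}\to h_W^{\leq0})\longrightarrow(h_U\to h_V\to h_W).
\end{equation}
If two of its components are good, then so is the third. By the long exact sequences, $E\to h_U$ is bijective on $H^i$ for $i\leq0$, while $H^1E=Z_f$ and $H^iE=0$ for $i\geq2$. So we have a triangle
\begin{equation}\label{tri}
h_U^{\leq0}\to E\to Z_f[-1]
\end{equation}
in which the first map is compatible with the maps to $h_U$.

We claim that if $W$ has a resolution of length $l$, then $h_W^{\leq0}\to h_W$ is good and $h_W^{\leq0}\in\P\ast\cdots\ast\P[l]$. This is clear for $l=0$. For $l\geq1$, let $f$ be the first approximation. Then $Z_f=0$, so $E\simeq h_U^{\leq0}$, and the claim follows from \eqref{map} by induction.

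Every $Z\in\md H^0\M$ is of the form $Z_f$ with $V,W\in\M$. In this case $E\to h_U$ is good by \eqref{map}, and $h_U^{\leq0}\to h_U$ is good by the claim. So $F$ inverts the first map of \eqref{tri}, and $FZ=0$. The same triangle shows that
\[ Z\in E[1]\ast h_U^{\leq0}[2]\subset(\P\ast\P[1])\ast(\P[2]\ast\cdots\ast\P[n+2]). \]
Finally, $H^i\M(-,X)\simeq H^0h_{X[i]}$ is finitely presented: take an approximation of $X[i]$, and then one of its cocone.

Thus Proposition \ref{general} applies. Since $H^0\M$ generates the triangulated category $H^0\C$, induction $\rD(\M)\to\rD(\C)$ is an equivalence \cite[4.2]{Ke}, and both assertions follow.
\end{proof}

\begin{thebibliography}{BCL}
\bibitem[Au]{Au} M. Auslander, {\it Coherent functors}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.
\bibitem[BN]{BN} M. B\"okstedt and A. Neeman, {\it Homotopy limits in triangulated categories}, Compositio Math. 86 (1993), 209--234.
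\bibitem[BCL]{BCL} C. Braun, J. Chuang and A. Lazarev, {\it Derived localisation of algebras and modules}, Adv. Math. 328 (2018), 555--622.
\bibitem[Ch1]{Ch1} X. Chen, {\it Exact dg categories II: The embedding theorem}, arXiv:2406.11226.
\bibitem[Ch2]{Ch2} X. Chen, {\it Enhanced left triangulated categories}, arXiv:2603.24300.
\bibitem[Ha]{Ha} N. Hanihara, {\it Truncation of dg categories and connective resolutions}, arXiv:2610.08218.
\bibitem[IY]{IY} O. Iyama and D. Yang, {\it Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.
\bibitem[Ke]{Ke} B. Keller, {\it Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.
\bibitem[Ne]{Ne} A. Neeman, {\it The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.
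\bibitem[PP]{PP} I. Patchkoria and P. Pstr\k{a}gowski, {\it Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669.
\bibitem[Ps]{Ps} P. Pstr\k{a}gowski, {\it Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023), 553--681.
\bibitem[SS]{SS} S. Schwede and B. Shipley, {\it Stable model categories are categories of modules}, Topology 42 (2003), 103--153.
\bibitem[To]{To} R. Tomonaga, {\it Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.
\end{thebibliography}

\end{document}
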